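\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{Heralded multiphoton path entanglement at the optimal rate\\
from a 2D nonlinear photonic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically that a single 2D nonlinear crystal can herald path
entangled NOON states of arbitrarily many photons, using three photon counters
and no beam-splitters or feed-forward. For a large photon number $N$ and a
fidelity $F=(1-e^{-\tau})/\tau$, the success probability is $8\tau/(eN)^2$. We
prove that for $F\ge1/(2\ln2)\approx0.72$ this trade-off, including its
constant, is optimal among sources that pair two signal modes with any number of
counted idler modes. Exact NOON states from such sources are exponentially rare.
We also prove that no Gaussian source improves on the $N^{-2}$ scaling for
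$F>2/3$, whatever its heralding measurement. For $d$ paths, the optimal scaling
at high fidelity is $N^{-d}$.
\end{abstract}

\section{Introduction}

In a poled quadratic crystal, parametric down-conversion (PDC) is efficient when
the pump, signal and idler momenta satisfy
\begin{equation}\label{QPM}
\overline{k}_p-\overline{k}_s-\overline{k}_i=\overline{G}\,,
\end{equation}
where $\overline{G}$ is a spatial frequency of the poling pattern. A
two-dimensional nonlinear photonic crystal (NPC) \cite{Berger} supplies several
such vectors, so that one pump drives several coherent processes. Megidish
\emph{et al.} \cite{Megidish} used two of them to emit a path entangled photon
pair directly, and observed two-photon fringes with 72\% visibility. Jin
\emph{et al.} \cite{Jin} independently built a similar source.

These sources produce the $N=2$ member of the NOON family
\begin{equation}\label{NOON}
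|\psi_N^\varphi\rangle=\frac{1}{\sqrt2}\left(|N,0\rangle+e^{i\varphi}|0,N\rangle\right),
\end{equation}
whose phase sensitivity reaches the Heisenberg limit \cite{Bollinger}. A seeded
NPC was proposed for $N\le5$ \cite{Gong}, and mixing coherent light with
squeezed vacuum gives a fidelity of about 0.94 at large $N$ \cite{Hofmann,Afek}.
In both cases, the NOON state is only one photon-number component of the output.
Exact NOON states can be heralded from two twin beams by detecting $N$ idler
photons in $N$ different superpositions \cite{Nielsen,Yoshikawa}. Gaussian
heralding circuits have been optimized for $N\le4$ \cite{Su}, and $N-2$ herald
photons suffice if the output photon number is also selected \cite{Mahmoudi}.
Other methods start from Fock states \cite{Kok,Pryde}. Armezzani \emph{et al.}
\cite{Armezzani} recently improved these exponentially, by forming a
photon-number comb in a multiport and filtering out its inner terms.

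Cable and Dowling \cite{Cable} recognized that approximate NOON states can be
far cheaper than exact ones. They count many photons in a few detectors, which
leaves the remaining light in a superposition of two symmetric components. Their
scheme needs two large Fock states and feed-forward, although the latter can be
replaced by selecting nearly equal counts \cite{Mullin,CLM}. The source
described below relies on the same principle. To our knowledge, the highest
probability with which PDC can herald an $N$-photon NOON state of a given
fidelity has not been determined, even in its scaling with $N$.

\section{Theoretical background}

Here we determine this scaling, find the exact asymptotic trade-off for
signal--idler sources, and design one NPC that attains it. Let $P$ be the
probability per pump pulse of an accepted heralding outcome. Let $F$ be the
fidelity of the heralded state with Eq.~(\ref{NOON}), averaged over the accepted
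outcomes. As in Ref.~\cite{Cable}, $\varphi$ may be a known function of the
outcome. The output is not post-selected, and no operation on it depends on the
outcome.

By a \emph{pair source} we mean two signal modes $a,b$ and any number of idler
modes $c_j$, initially empty, in which every PDC process creates one signal
photon and one idler photon. The idlers may cross any fixed passive network
before they are counted. We establish three results.

\begin{enumerate}
\item[(i)] For every $\tau>0$, a pair source with three idlers, whose poling
pattern does not depend on $N$, achieves
\begin{equation}\label{Main}
N^2P\to\frac{8\tau}{e^2}\,,\qquad
F\to F_\tau\equiv\frac{1-e^{-\tau}}{\tau}\qquad(N\to\infty).
\end{equation}
\item[(ii)] If $0<\tau\le\ln2$, that is, $1/(2\ln2)\le F_\tau<1$, every sequence
of pair sources with $F\ge F_\tau$ has $\limsup N^2P\le8\tau/e^2$. The gains,
the network, the number of counters and the accepted outcomes may all depend on
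$N$.
\item[(iii)] For any Gaussian state, any measurement on its heralding modes,
$N\ge3$ and $F>2/3$,
\begin{equation}\label{Gauss}
P\le\frac{2}{F\left(\sqrt F-\sqrt{2-2F}\right)^4(N+1)^2}\,.
\end{equation}
\end{enumerate}
Result (iii) covers every fixed circuit of crystals, coherent seeds, linear
optics and loss. This includes circuits fed by Fock states that are themselves
heralded from PDC in the same shot.

A singular value decomposition of the couplings reduces a pair source to two
independent two-mode squeezers. Its state is therefore
\begin{equation}\label{Pair}
\sqrt\Delta\,\exp\Big[\sum_jc_j^\dagger(u_ja^\dagger+v_jb^\dagger)\Big]|0\rangle,
\qquad
\Delta=(1-\alpha)(1-\beta)-\Big|\sum_ju_j^*v_j\Big|^2>0,
\end{equation}
where $\alpha=\sum_j|u_j|^2<1$ and $\beta=\sum_j|v_j|^2<1$. A pattern of counts
$n=(n_j)$ with total $N$ leaves the signals in the unnormalized state
\begin{equation}\label{Phi}
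|\phi_n\rangle=\sqrt\Delta\prod_j
\frac{(u_ja^\dagger+v_jb^\dagger)^{n_j}}{\sqrt{n_j!}}\,|0\rangle .
\end{equation}
Its probability is $W_n=\langle\phi_n|\phi_n\rangle$, and its weights on
$|N,0\rangle$ and $|0,N\rangle$ are
\begin{equation}\label{AB}
A_n=\Delta N!\prod_j\frac{|u_j|^{2n_j}}{n_j!}\,,\qquad
B_n=\Delta N!\prod_j\frac{|v_j|^{2n_j}}{n_j!}\,.
\end{equation}
All sums over $n$ below run over patterns with total $N$. If pattern $n$ is
accepted with probability $w_n$, then
\begin{equation}\label{PF}
P\ge\sum_nw_nW_n,\qquad
PF\le\frac12\sum_nw_n\left(\sqrt{A_n}+\sqrt{B_n}\right)^2 .
\end{equation}
Both are equalities for ideal counters that accept only the total $N$, when the
best $\varphi$ is assigned to each pattern. The inequalities also cover dark
counts and idler loss, if the loss modes are included among the $c_j$.

The multinomial theorem gives $\sum_nA_n=\Delta\alpha^N$ and
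$\sum_nB_n=\Delta\beta^N$. Since $\Delta\le(1-\alpha)(1-\beta)$,
\begin{equation}\label{pN}
\Big(\sum_nA_n\sum_nB_n\Big)^{1/2}\le
p_N\equiv\max_{0<\lambda<1}(1-\lambda)^2\lambda^N=\frac{4N^N}{(N+2)^{N+2}}\,.
\end{equation}
The maximum is at $\lambda=N/(N+2)$, and $N^2p_N\to4/e^2$.

To evaluate $W_n$ we use the spin coherent state representation. For a
homogeneous polynomial $h$ of degree $N$,
\begin{equation}\label{Norm}
\big\|h(a^\dagger,b^\dagger)|0\rangle\big\|^2=\frac{(N+1)!}{\pi}
\int_{\mathbb C}\frac{|h(1,s)|^2}{(1+|s|^2)^{N+2}}\,d^2s\,.
\end{equation}
Indeed, on both sides the monomials are orthogonal and have squared norms
$k!(N-k)!$. Splitting the integral at $|s|=1$ and substituting $s\to1/s$ outside
gives
\begin{equation}\label{Y}
W_n=A_nY_n+B_nY_n',\qquad
Y_n=\frac{N+1}{\pi}\int_{|s|<1}
\frac{\prod_j|1+sv_j/u_j|^{2n_j}}{(1+|s|^2)^{N+2}}\,d^2s\,,
\end{equation}
where $Y_n'$ is $Y_n$ with $u$ and $v$ exchanged. If $A_n$ or $B_n$ vanishes, we
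omit its term, and Eq.~(\ref{Y}) remains a lower bound on $W_n$.

\section{Crystal design}

The pump propagates along $x$, and all the fields are polarized along $z$. The
signal has a longer wavelength than the idler, so $k_s<k_i$, and energy
conservation forbids signal--signal and idler--idler pairs. The signals $a$ and
$b$ have transverse momenta $+\kappa$ and $-\kappa$ along $y$. The idlers
$c_0,c_1,c_2$ have transverse momenta $0,2\kappa,-2\kappa$.
Equation~(\ref{QPM}) then defines six vectors $\overline G_{j,a}$ and
$\overline G_{j,b}$. With $\omega=e^{2\pi i/3}$, the required modulation is
\begin{equation}\label{T}
T(\overline r)=\frac14\sum_{j=0}^2\left(e^{-i\overline G_{j,a}\cdot\overline r}
+\omega^je^{-i\overline G_{j,b}\cdot\overline r}\right).
\end{equation}
The difference $\overline G_{j,a}-\overline G_{j,b}$ is independent of $j$.
Hence $4|T|$ is at most the sum of the distances from a point of the unit circle
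to the vertices of an inscribed equilateral triangle. By Ptolemy's theorem, the
largest of these distances is the sum of the other two, so $|T|\le1$.

We encode $T$ in a binary pattern by Lee's holographic method
\cite{Lee,Shapira}. With $\theta=\arg T$ and $\sin\pi D=|T|$, the sign of the
nonlinearity is chosen as
\begin{equation}\label{Poling}
\mathrm{sign}(\cos\theta-\cos\pi D)=2D-1+
\sum_{\ell\ne0}\frac{2\sin\pi\ell D}{\pi\ell}\,e^{i\ell\theta}.
\end{equation}
The $\ell=1$ term is $2T/\pi$, which gives each process a Fourier coefficient of
magnitude $1/2\pi\approx0.16$. The other terms oscillate near other multiples of
the longitudinal carrier frequency, far from phase matching.

The six vectors should not couple the five beams to any further mode. Consider a
signal at $m\kappa$ and an idler at $l\kappa$, at least one of which is a design
beam. Let them be driven by the vector intended for $m_0=\pm1$ and
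$l_0\in\{0,\pm2\}$. Transverse matching requires $m+l=m_0+l_0$, so $m$ is odd
and $l$ is even. The paraxial longitudinal mismatch is
\begin{equation}
\delta k=\frac{(m^2-1)\kappa^2}{2k_s}+\frac{(l^2-l_0^2)\kappa^2}{2k_i}\,.
\end{equation}
If $m=\pm1$ and $l^2=l_0^2$, transverse matching leaves only the intended
process. If $m=\pm1$ and $l^2\ne l_0^2$, then $|\delta k|\ge2\kappa^2/k_i$. If
$|m|\ge3$, then $\delta k\ge4\kappa^2/k_s-2\kappa^2/k_i>2\kappa^2/k_i$. As an
example, take the LiTaO$_3$ parameters of Ref.~\cite{Megidish}: wavelengths near
808\,nm, an internal signal angle of $0.8^\circ$ and a length $L=13$\,mm. Every
unwanted process then has $|\delta k|L\gtrsim85$.

We use the usual coupled-mode model, in which the pump is undepleted, each beam
is a single spatiotemporal mode, and mismatched terms are dropped. The crystal
then squeezes $a^\dagger$ with $\sum_jc_j^\dagger/\sqrt3$, and $b^\dagger$ with
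the orthogonal mode $\sum_j\omega^jc_j^\dagger/\sqrt3$, at the same gain $r$.
Its output is Eq.~(\ref{Pair}) with
\begin{equation}\label{uv}
u_j=\sqrt{\lambda/3},\qquad v_j=\omega^j\sqrt{\lambda/3},\qquad
\Delta=(1-\lambda)^2,\qquad\lambda=\tanh^2r .
\end{equation}
Two twin beams and a fixed three-port splitter on the idlers would produce the
same state. Result (i) is a statement about this state and involves no further
approximation.

\section{Heralding setup and results}

Each idler beam falls directly on a photon-number-resolving detector, and the
pump power is set to $\lambda=N/(N+2)$. A pattern is accepted when its three
counts sum to $N$ and are nearly equal, in the sense that
\begin{equation}\label{Rule}
|t|^2\le\tau,\qquad t=\frac{n_0+\omega n_1+\omega^2n_2}{\sqrt N}\,.
\end{equation}
By Eq.~(\ref{uv}), $A_n=B_n=p_N\,N!/(3^Nn_0!n_1!n_2!)$, and the substitution
$s\to s^*$ shows that $Y_n'=Y_n$. Pattern $n$ therefore has probability
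$2A_nY_n$ and fidelity $1/Y_n$, with $e^{i\varphi}=\omega^{n_1+2n_2}$.

We now evaluate $Y_n$. Put $s=\zeta/\sqrt N$ and
$\xi_j=2\,\mathrm{Re}(\omega^js)/(1+|s|^2)$, so that
\begin{equation}\label{Y3}
Y_n=\frac{N+1}{\pi N}\int_{|\zeta|<\sqrt N}
\frac{\prod_j(1+\xi_j)^{n_j}}{(1+|s|^2)^2}\,d^2\zeta\,.
\end{equation}
The $\xi_j$ lie in $[-1,1]$ and satisfy
\begin{equation}\label{xi}
\sum_jn_j\xi_j=\frac{2\,\mathrm{Re}(t\zeta)}{1+|s|^2}\,,\qquad
\sum_j\xi_j^2=\frac{6|s|^2}{(1+|s|^2)^2}\,.
\end{equation}
Since $\sum_j(n_j-N/3)^2=2N|t|^2/3$, accepted patterns have
$n_j=N/3+O(\sqrt N)$, and in particular $n_j\ge N/6$ for large $N$. The
inequality $\ln(1+\xi)\le\xi-\xi^2/4$ on $[-1,1]$ then bounds the integrand by
the integrable function $\exp(2\sqrt\tau|\zeta|-|\zeta|^2/16)$. For bounded
$\zeta$, a second-order expansion with Eq.~(\ref{xi}) gives
$\sum_jn_j\ln(1+\xi_j)=2\,\mathrm{Re}(t\zeta)-|\zeta|^2+O(N^{-1/2})$. By
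dominated convergence, uniformly over the accepted patterns,
\begin{equation}\label{Ylim}
Y_n=\frac1\pi\int e^{2\mathrm{Re}(t\zeta)-|\zeta|^2}d^2\zeta+o(1)
=e^{|t|^2}+o(1).
\end{equation}
Under the multinomial distribution $A_n/p_N$, $\sqrt N\,t$ is a sum of $N$
independent uniform cube roots of unity. By the central limit theorem, $|t|^2$
tends to an exponential variable of unit mean. Hence
\begin{equation}
\frac{P}{2p_N}\to\int_0^\tau e^xe^{-x}dx=\tau,\qquad
\frac{PF}{2p_N}\to\int_0^\tau e^{-x}dx=1-e^{-\tau},
\end{equation}
which proves (i). For example, $F=0.95$ is obtained with $P\approx0.11/N^2$.
Every accepted pattern has a fidelity of at least $e^{-\tau}-o(1)$.

A predetermined phase costs only a factor of three. Inserting
$\omega^{\pm(n_1+2n_2)}$ into the characteristic function of $t$ turns it into
the $N$th power of a quantity that tends to zero. The three values of $\varphi$
are thus asymptotically equally likely and independent of $t$.

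At finite $N=3k$, the pattern $(k,k,k)$ alone heralds
$(a^{\dagger3}+b^{\dagger3})^k|0\rangle$. This is the comb that
Ref.~\cite{Armezzani} forms from three Fock states before filtering. The
binomial expansion gives
\begin{equation}\label{Finite}
\frac1F=\frac12\sum_{l=0}^k\binom kl^2\binom{3k}{3l}^{-1},\qquad
P=\frac{2p_N\,N!}{3^N(k!)^3\,F}\,.
\end{equation}

For comparison, every pair source that heralds the exact state obeys
\begin{equation}\label{Exact}
P\le P_{\rm exact}=2p_N\frac{N!}{N^N}=\frac{8\,N!}{(N+2)^{N+2}}\,,
\end{equation}
which is exponentially small. To see this, note that Eq.~(\ref{Phi}) is a NOON
state only if the ratios $v_j/u_j$ of the $N$ counted photons form a regular
$N$-gon on the unit circle. Under the distribution $A_n/(\Delta\alpha^N)$, these
ratios are $N$ independent draws. If the vertices of a polygon have total
probability $q$, the draws form that polygon with probability at most
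$N!(q/N)^N$. Distinct polygons share no vertex, so
$P=2\sum_nw_nA_n\le2\Delta\alpha^NN!/N^N$. The same holds with $\beta$, and
Eq.~(\ref{pN}) gives Eq.~(\ref{Exact}). Equality is reached by $N$ equally
coupled idlers with the roots-of-unity factorization of
Refs.~\cite{Nielsen,Yoshikawa}. Table~\ref{Tab} compares the two methods.

\begin{table}[tb]
\centering
\caption{\label{Tab}Values of Eq.~(\ref{Finite}) for the equal-count pattern,
and of the limit (\ref{Exact}) for exact states. The squeezing is
$e^{2r}=N+1+\sqrt{N(N+2)}$ for both methods.}
\medskip
\begin{tabular}{ccccc}
\hline
$N$ & Squeezing (dB) & $F$ & $P$ & $P_{\rm exact}$\\
\hline
3 & 9.0 & 1 & $1.5\times10^{-2}$ & $1.5\times10^{-2}$\\
6 & 11.4 & 0.909 & $3.0\times10^{-3}$ & $3.4\times10^{-4}$\\
12 & 14.1 & 0.916 & $4.6\times10^{-4}$ & $3.4\times10^{-7}$\\
30 & 17.9 & 0.971 & $3.1\times10^{-5}$ & $1.5\times10^{-15}$\\
\hline
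\end{tabular}
\end{table}

The method extends to a fixed number $d$ of paths. The target is now
$d^{-1/2}\sum_le^{i\varphi_l}|N_l\rangle$, where $|N_l\rangle$ has all $N$
photons in path $l$. Take $m=3^{d-1}$ idlers labeled by $j=(j_1,\dots,j_d)$,
with $j_1=0$ and the other entries in $\{0,1,2\}$. Couple idler $j$ to path $l$
with amplitude $\omega^{j_l}\sqrt{\lambda/m}$, where $\lambda=N/(N+d)$. This
describes $d$ independent twin beams followed by a fixed multiport. Each
$|N_l\rangle$ has the same weight $A_n$, equal to $(1-\lambda)^d\lambda^N$ times
the uniform multinomial probability of $n$. Write $n_j=(N+\sqrt N\delta_j)/m$,
denote averages over $j$ by a bar, and accept when
$\overline{\delta^2}\le2\tau$. For $d=2$ this is Eq.~(\ref{Rule}). By the
central limit theorem, the multinomial probability of acceptance has a positive
limit, so $P$ is at least a constant times $N^{-d}$.

For the fidelity, we split the $d$-mode form of Eq.~(\ref{Norm}) according to
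the largest coordinate. This gives $W_n=A_n\sum_{i=1}^dY_n^{(i)}$, with
$s=(s_l)_{l\ne i}$ and
\begin{equation}
Y_n^{(i)}=\frac{(N+d-1)!}{\pi^{d-1}N!}\int_{|s_l|<1}
\frac{\prod_j(1+\xi_j)^{n_j}}{(1+|s|^2)^d}\,d^{2d-2}s,\qquad
1+\xi_j=\frac{\big|1+\sum_{l\ne i}\omega^{j_l-j_i}s_l\big|^2}{1+|s|^2}\,.
\end{equation}
Here $-1\le\xi_j\le d-1$, and on this interval $\ln(1+\xi)\le\xi-\xi^2/2d$.
Orthogonality of characters gives $\overline\xi=0$ and
$\overline{\xi^2}=1-(1+\sum_l|s_l|^4)/(1+|s|^2)^2\ge|s|^2/d$. With
$s=\zeta/\sqrt N$, and $N$ large enough that $n_j\ge N/2m$,
\begin{equation}
\sum_jn_j\ln(1+\xi_j)\le\sqrt{2\tau N\overline{\xi^2}}
-\frac{N\overline{\xi^2}}{4d}\le4d\tau-\frac{|\zeta|^2}{8d^2}\,.
\end{equation}
For bounded $\zeta$, the left side equals
$2\,\mathrm{Re}\sum_lt_{il}\zeta_l-|\zeta|^2+O(N^{-1/2})$, where
$t_{il}=\overline{\delta_j\omega^{j_l-j_i}}$. Dominated convergence gives
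$Y_n^{(i)}=\exp(\sum_{l\ne i}|t_{il}|^2)+o(1)$. Bessel's inequality for the
characters $\omega^{\pm(j_l-j_i)}$ gives
$2\sum_{l\ne i}|t_{il}|^2\le\overline{\delta^2}\le2\tau$. Each accepted pattern
therefore has fidelity $dA_n/W_n\ge e^{-\tau}-o(1)$.

Loss is the main practical limitation. In the two-path source, a common idler
efficiency $\eta$ replaces the thermal parameter $\lambda$ of the idlers by
$\eta\lambda/(1-\lambda+\eta\lambda)$. Every pattern probability is proportional
to $(1-\lambda)^2\lambda^N$, so $P$ is multiplied by
$\eta^N/(1-\lambda+\eta\lambda)^{N+2}$. The signals contain $N$ photons only if
no idler was lost, so $PF$ is multiplied by $\eta^N$. The fidelity is thus
multiplied by
\begin{equation}
[1-\lambda(1-\eta)]^{N+2}\approx e^{-N(1-\eta)},
\end{equation}
which is 0.94 for $N=6$ and $\eta=0.99$. The idlers must satisfy
$1-\eta\ll1/N$, as must any channel that carries the NOON state itself.

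\section{Optimality of the source}

We prove (ii) in three steps. It suffices to consider a subsequence on which
$N^2P$ is bounded away from zero, and we pass to further subsequences as needed.

First, the counters must be almost blind to the path. Since $W_n\ge A_n+B_n$,
Eq.~(\ref{PF}) gives
\begin{equation}\label{Coh}
P\left(F-\tfrac12\right)\le\sum_n\sqrt{A_nB_n}
=\Delta\Big(\sum_j|u_jv_j|\Big)^N
\le(1-\alpha)(1-\beta)(\alpha\beta)^{N/2}\le p_N .
\end{equation}
Thus $P/p_N$ is bounded. With $x=N(1-\alpha)$ and $y=N(1-\beta)$,
Eq.~(\ref{Coh}) also bounds $xy\,e^{-(x+y)/2}$ away from zero, so $x$ and $y$
stay in a compact subset of $(0,\infty)$. As $N^2\Delta\le xy$ and
$\sum_j|u_jv_j|<1$, both $N^2\Delta$ and $(\sum_j|u_jv_j|)^N$ then stay between
positive constants. Together with $\Delta>0$, this implies
\begin{equation}\label{Blind}
\sum_j(|u_j|-|v_j|)^2=O(1/N),\qquad\sum_ju_j^*v_j=O(1/N).
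\end{equation}

Second, this blindness forces $Y_n$ to be large for most patterns. Let
$\mathbb E$ denote an average over $A_n/(\Delta\alpha^N)$. In this distribution,
each of the $N$ photons independently chooses counter $j$ with probability
$|u_j|^2/\alpha$. Call the resulting values of $v_j/u_j$ $z_1,\dots,z_N$. By
Eq.~(\ref{Blind}),
\begin{equation}
\mathbb E(|z|-1)^2=O(1/N),\qquad\mathbb Ez=O(1/N).
\end{equation}
Hence $\mathbb E|z|^2\to1$ and $|z|^2$ is uniformly integrable, which gives the
Lindeberg condition. Also $\mathbb E\sum_i(|z_i|-1)^2=O(1)$, so $\max_i|z_i|$ is
bounded in probability. After redefining the phase of $b$, we may assume that
$\mathbb Ez^2\to\mu\in[0,1]$. Then $N^{-1}\sum_iz_i^2\to\mu$ and
$N^{-3/2}\sum_i|z_i|^3\to0$ in probability. Moreover, $N^{-1/2}\sum_iz_i$
converges in distribution to $t=t_1+it_2$, where $t_1$ and $t_2$ are independent
centered Gaussians with variances $(1+\mu)/2$ and $(1-\mu)/2$.

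Put $s=\zeta/\sqrt N$ in Eq.~(\ref{Y}) and keep only the disk $|\zeta|\le R$,
which can only lower $Y_n$. Expanding the logarithm of the integrand to second
order shows that this part converges in distribution to
\begin{equation}
\frac1\pi\int_{|\zeta|\le R}
\exp\left[2\,\mathrm{Re}(t\zeta)-\mu\,\mathrm{Re}(\zeta^2)-|\zeta|^2\right]d^2\zeta .
\end{equation}
As $R\to\infty$, this diverges if $\mu=1$. Otherwise it increases to
\begin{equation}
\frac{e^{Z}}{\sqrt{1-\mu^2}}\ge e^Z,\qquad
Z=\frac{t_1^2}{1+\mu}+\frac{t_2^2}{1-\mu}\,,
\end{equation}
where $Z$ is exponential with unit mean for every $\mu<1$. For $c\ge1$, the
function $(c-Y)_+=\max(c-Y,0)$ is bounded, continuous and nonincreasing on
$Y\ge0$. Taking $N\to\infty$ and then $R\to\infty$ gives
\begin{equation}
\limsup\mathbb E(c-Y_n)_+\le\int_0^{\ln c}(c-e^x)e^{-x}dx=c-1-\ln c .
\end{equation}
Every acceptance rule obeys $w_nY_n\ge cw_n-(c-Y_n)_+$. If $\mathbb Ew_n\to q$,
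the choice $c=1/(1-q)$ yields
\begin{equation}\label{Cost}
\liminf\mathbb E(w_nY_n)\ge-\ln(1-q).
\end{equation}
For $q=1$, letting $c\to\infty$ shows that the left side is infinite. The same
argument applies to $B_n$ and $Y_n'$.

Third, we combine the two paths, whose weights may be unequal. In units of
$p_N$, let $P\to2\hat P$, $\sum_nA_n\to K$, $\sum_nB_n\to K'$,
$\sum_nw_nA_n\to M$ and $\sum_nw_nB_n\to M'$. By the first step these limits are
finite and $K,K'>0$. By Eq.~(\ref{pN}), $KK'\le1$. Put $g=\sqrt{MM'}$.
Equations (\ref{PF}), (\ref{Y}) and (\ref{Cost}) give
\begin{align}
2\hat PF_\tau&\le\tfrac12(M+M')+g,\label{Up}\\
2\hat P&\ge-K\ln\Big(1-\frac MK\Big)-K'\ln\Big(1-\frac{M'}{K'}\Big)
\ge M+M'+2\sum_{k\ge2}\frac{g^k}{k}\,.\label{Low}
\end{align}
In the last step we expanded the logarithms and used
$M^k/K^{k-1}+M'^k/K'^{k-1}\ge2g^k$. In particular, $g<1$. Now subtract
$f=e^{-\tau}$ times Eq.~(\ref{Low}) from Eq.~(\ref{Up}). Since $f\ge1/2$, the
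coefficient of $M+M'$ is not positive, and we may replace $M+M'$ by its lower
bound $2g$. The result is
\begin{equation}
\hat P(F_\tau-f)\le g+f\ln(1-g)\le1-f+f\ln f=\tau(F_\tau-f),
\end{equation}
where the maximum is at $g=1-f$. As $F_\tau>f$, we obtain $\hat P\le\tau$, which
proves (ii).

We prove (iii) for any $d\ge2$. The claim is that, for $N\ge3$ and
$F>1-2/(3d)$,
\begin{equation}\label{Gaussd}
P\le\frac{d}{F\gamma^{2d}\,(2N/d+1)^d}\,,\qquad
\gamma=\sqrt F-\sqrt{(3d/2-1)(1-F)}>0 .
\end{equation}
The only property of the source that we use is that the unconditional state
$\rho$ of the $d$ output modes is Gaussian.

Decompose the accepted output into unnormalized pure states $\phi_k$ with NOON
targets $\psi_k$, reading sums as integrals for continuous outcomes. Then
$\sum_k|\phi_k\rangle\langle\phi_k|\le\rho$, $\sum_k\|\phi_k\|^2=P$ and
$\sum_k|\langle\psi_k|\phi_k\rangle|^2=PF$. With orthonormal auxiliary states
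$|k\rangle$, define
\begin{equation}
|\Phi_0\rangle=\sum_k|\phi_k\rangle|k\rangle,\qquad
|\Psi\rangle=\frac1{\sqrt{PF}}\sum_k\langle\psi_k|\phi_k\rangle\,
|\psi_k\rangle|k\rangle .
\end{equation}
The unit vector $\Psi$ has Schmidt rank at most $d$, and
$\langle\Psi|\Phi_0\rangle=\sqrt{PF}$. Project the auxiliary part of $\Phi_0$
onto the auxiliary support of $\Psi$, and write the result as $\sqrt{P'}\,\Phi$
with $\|\Phi\|=1$. The overlap with $\Psi$ is unchanged, so $PF\le P'\le P$ and
$|\langle\Psi|\Phi\rangle|^2\ge F$. The reduced output state $\sigma$ of $\Phi$
has rank at most $d$. It also satisfies $P'\sigma\le\rho$, and so has finite
moments.

Operator monotonicity of the logarithm bounds the relative entropy by
$S(\sigma\|\rho)\le\ln(1/P')$. For Gaussian $\rho$, it is known that
$S(\sigma\|\rho)\ge S(\sigma_G)-S(\sigma)$, where $\sigma_G$ is the Gaussian
state with the same mean and covariance matrix $V$ as $\sigma$ \cite{Marian}. In
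addition, $S(\sigma)\le\ln d$ and
$e^{-S(\sigma_G)}\le\mathrm{Tr}\,\sigma_G^2=1/\sqrt{\det2V}$, with the vacuum
variance set to $1/2$. Therefore
\begin{equation}\label{Det}
PF\le\frac{d}{\sqrt{\det2V}}\,.
\end{equation}

It remains to bound $V$. Let $X=(C+C^\dagger)/\sqrt2$, where $C$ annihilates any
normalized superposition of the output modes. For $N\ge3$, operators of degree
at most four do not connect different terms of a NOON state. In $\Psi$ we
therefore have $\langle X\rangle=\langle X^3\rangle=0$,
$\langle C^\dagger C\rangle=N/d$ and $\langle C^{\dagger2}C^2\rangle\le N^2/d$.
Hence
\begin{equation}
\langle X^2\rangle=\nu\equiv\frac Nd+\frac12,\qquad
\langle X^4\rangle=\frac32\langle C^{\dagger2}C^2\rangle
+3\langle C^\dagger C\rangle+\frac34\le\frac{3d}2\nu^2 .
\end{equation}
For $Q=(X-x_0)^2$ with any real $x_0$, it follows that
$\langle Q\rangle_\Psi\ge\nu$ and
$\langle Q^2\rangle_\Psi\le(3d/2)\langle Q\rangle_\Psi^2$. The component of
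$Q\Psi$ orthogonal to $\Psi$ thus has norm at most
$\sqrt{3d/2-1}\,\langle Q\rangle_\Psi$, while that of $\Phi$ has norm at most
$\sqrt{1-F}$. With the Cauchy--Schwarz inequality,
\begin{equation}
\sqrt{\langle Q\rangle_\Psi\langle Q\rangle_\Phi}\ge
|\langle\Psi|Q|\Phi\rangle|\ge\gamma\langle Q\rangle_\Psi .
\end{equation}
Choosing $x_0=\langle X\rangle_\Phi$ shows that every quadrature of $\sigma$ has
a variance of at least $\gamma^2\nu$. All $2d$ eigenvalues of $V$ are then at
least $\gamma^2\nu$, and Eq.~(\ref{Det}) gives Eq.~(\ref{Gaussd}). The case
$d=2$ is Eq.~(\ref{Gauss}). Together with the construction of Section~4, this
shows that the optimal probability is of order $N^{-d}$ for every fixed $d$ and
$1-2/(3d)<F<1$.

\section{Conclusions}

The direct emission of path entanglement from an NPC can be extended from photon
pairs to heralded states of arbitrarily many photons. Six PDC processes and
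three counters suffice, and $N$ is selected by the pump power and the recorded
counts. Without feed-forward, no Gaussian source has a better scaling than
$N^{-2}$ for $F>2/3$. For $F\ge1/(2\ln2)$, no pair source has a better leading
constant, however many counters it uses.

These results are theoretical. An experiment would need high gain, low loss and
single-mode operation, which the poling pattern alone does not ensure. The
optimal constant outside the class of pair sources remains open: at $F=0.95$,
Eq.~(\ref{Gauss}) exceeds Eq.~(\ref{Main}) by a factor of about 100.

\end{document}
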